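\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\tn}{\widetilde\nabla}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\title[Einstein deformations of nearly parallel $\G_2$-structures]
{Einstein deformations and rigidity of nearly parallel $\G_2$-structures}
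\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrov and Semmelmann split the infinitesimal Einstein deformations of a nearly parallel $\G_2$-manifold into infinitesimal $\G_2$-deformations and two further summands. We prove a non-linear version of their theorem: the Killing spinors of every nearby Einstein metric are the kernel of a linear map, analytic in the metric, with values in these two summands. If the summands vanish, Einstein deformations and $\G_2$-deformations coincide. This applies to all squashed $3$-Sasakian manifolds and solves a problem of Nagy and Semmelmann. We also prove that the squashed metric and its $\G_2$-structure are rigid on every inhomogeneous $3$-Sasakian Eschenburg space and, for each second Betti number, on a set of toric $3$-Sasakian manifolds of density one.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected $7$-manifold. A $\G_2$-structure $\sigma$ on $M$ is called nearly parallel if $d\sigma=\tau_0*\sigma$ for a constant $\tau_0\neq0$, which we normalize to be $4$. The induced metric then satisfies $\Ric=6g$, and $\sigma$ corresponds to a line in the space $K$ of Killing spinors. The structure is proper if $\dim K=1$. Besides the homogeneous examples there is a large supply of proper structures, obtained by shrinking the $\Sp(1)$-orbits of a $3$-Sasakian manifold \cite{FKMS}. We refer to these as squashed.

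\medskip

Alexandrov and Semmelmann \cite[Theorems 3.5 and 6.2]{AS} identified the space of infinitesimal Einstein deformations of $g$ with $\E=D_3\oplus\E'$, where
\begin{equation}\label{split}
\begin{aligned}
D_3&=\{\gamma\in\Omega^3_{27}\mid *d\gamma=-4\gamma\},\\
\E'&=\{\gamma\in\Omega^3_{27}\mid *d\gamma=2\gamma\}\oplus\{\gamma\in\Omega^3_{27}\mid dd^*\gamma=8\gamma\}.
\end{aligned}
\end{equation}
They showed that $D_3$ consists of the deformations induced by infinitesimal deformations of $\sigma$; a spinorial proof is given in \cite{Ohno}. The second order obstruction to deforming $\sigma$ was found in \cite{NS1} and \cite{DS} and applied to the Aloff-Wallach space $N(1,1)$. For squashed structures Nagy and Semmelmann \cite{NS2} proved that $\E'=0$ and $D_3\cong\ker(\Delta_b-24)$, where $\Delta_b$ is the basic Laplacian of the $3$-Sasakian metric. They left open whether the actual Einstein deformations are then $\G_2$-deformations, and even whether the two second order obstructions agree \cite[Remark 1.2]{NS2}. Parallel spinors do survive Ricci-flat deformations \cite{Wang,Nord}. Killing spinors need not, as van Coevering \cite{vC} showed for toric $3$-Sasakian metrics.

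\medskip

Our main result, Theorem~\ref{main}, says that $\E'$ contains the whole obstruction. For an arbitrary nearly parallel structure we construct linear maps $\Theta(g'):K\to\E'$, depending analytically on a metric $g'$ near $g$, such that the Killing spinors of any Einstein metric $g'$ are given by $\ker\Theta(g')$. Evaluated on the spinor of $\sigma$, the derivative of $\Theta$ is the projection $\E\to\E'$. So if $\E'=0$, every Einstein metric near $g$ comes from a nearly parallel structure, and the two deformation problems agree to every order. In particular this holds for all squashed structures. We also show that the second order obstructions agree on $D_3$ without any assumption on $\E'$.

\medskip

We then determine the deformations of inhomogeneous examples, namely of the squashed structures on the toric $3$-Sasakian manifolds of \cite{BGM,BGMR}. For $b_2=1$ these are Eschenburg spaces $\mathcal S(p_1,p_2,p_3)$. We prove that none of them, apart from $\mathcal S(1,1,1)=N(1,1)$, has infinitesimal Einstein deformations (Theorem~\ref{esch}). The proof also produces eigenvalues of $\Delta_b$ in the interval $(0,24)$, whose existence was asked for in \cite[Remark 1.4]{NS2}. For every $b_2\geq2$ we obtain rigidity for a set of weights of density one (Theorem~\ref{dense}). We do not know whether the remaining toric examples are rigid, nor whether $\E'$ can be non-zero for a proper structure on a simply connected manifold.

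\medskip

In Section~\ref{dirac} we identify $\E'$ with a space of spinor-valued $1$-forms. Wang \cite{Wang} had observed that an infinitesimal Einstein deformation which destroys a Killing spinor gives rise to such a form. What we need is that in dimension $7$ there are no others. Section~\ref{nonlin} combines this with an elliptic estimate for the Dirac eigenspinors of a nearby metric. In Section~\ref{toric} we reduce the eigenvalue problem for $\Delta_b$ on a toric manifold to the hyperbolic plane, and the last section treats the examples.

\section{Preliminaries}

We follow the sign conventions of \cite{AS}. We write $\chi=*\sigma$, denote the cross product by $P(X,Y)=P_XY$, and sum over repeated indices in an orthonormal frame. An endomorphism $A$ has components $A_{xy}=\langle Ae_x,e_y\rangle$. The space $\Lambda^2_{14}\cong\mathfrak g_2$ consists of the $2$-forms $\beta$ with $\sigma_{ijk}\beta_{ij}=0$. We have
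\begin{equation}\label{alg}
\begin{gathered}
\sigma_{ijk}\sigma_{abk}=\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja}-\chi_{ijab},\\
\chi_{abij}\sigma_{ijk}=-4\sigma_{abk},\qquad \chi_{abij}\beta_{ij}=2\beta_{ab}\quad(\beta\in\Lambda^2_{14}).
\end{gathered}
\end{equation}

A $\G_2$-structure determines a spin structure and, up to sign, a unit section $\psi_0$ of the real spinor bundle $S=\R\psi_0\oplus TM\cdot\psi_0$, with
\begin{equation}\label{cliff}
X\cdot Y\cdot\psi_0=-\langle X,Y\rangle\psi_0+P(X,Y)\cdot\psi_0 .
\end{equation}
Conversely, a metric and a unit spinor define a $\G_2$-structure by this formula \cite{FKMS}. For any metric put
$$\tn_X\psi=\nabla_X\psi-\tfrac12X\cdot\psi .$$
By a Killing spinor we mean an element of $K=\ker\tn$. There is an endomorphism $B$ with
\begin{equation}\label{tors}
\tn_X\psi_0=B(X)\cdot\psi_0,\qquad \nabla_X\sigma-X\lrcorner*\sigma=2B(X)\lrcorner*\sigma .
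\end{equation}
By \cite{FG} the pair $(d\sigma-4*\sigma,\,d*\sigma)$ is a pointwise injective linear function of $B$. Its second entry is $-\frac14d$ of the first. So $\sigma$ is nearly parallel with $\tau_0=4$ exactly if $B=0$.

We call a smooth curve $\sigma_t$ {\it nearly parallel to order $k$} if $d\sigma_t-4*_t\sigma_t=O(t^{k+1})$, or equivalently $B_t=O(t^{k+1})$. A curve of metrics is {\it Einstein to order $k$} if $\Ric_{g_t}-6g_t=O(t^{k+1})$.

Now let $\sigma$ be nearly parallel. Then $\nabla_i\sigma_{jkl}=\chi_{ijkl}$, and $\bar\nabla_X=\nabla_X-\frac13P_X$ is a $\G_2$-connection. The curvature $R_{ij}=[\nabla_i,\nabla_j]$ acts on vectors by
\begin{equation}\label{curv}
(R_{ij}V)_x=\delta_{ix}V_j-\delta_{jx}V_i+(W_{ij}V)_x .
\end{equation}
The Weyl tensor $W$ annihilates $\psi_0$ and is therefore a section of $S^2\Lambda^2_{14}$.

A TT-tensor is a symmetric $2$-tensor with zero trace and divergence, and $\E$ is the kernel of $\Delta_L-12$ on TT-tensors. The splitting $\E=D_3\oplus\E'$ refers to the isomorphism
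$$S^2_0\to\Lambda^3_{27},\qquad h\mapsto h_*\sigma=h(e_i)\wedge(e_i\lrcorner\,\sigma).$$
By a theorem of Koiso \cite[12.49]{Besse}, the Einstein metrics near $g$ of the same volume in the Ebin slice form an analytic subset of a finite-dimensional analytic manifold $Z$ with $T_gZ=\E$. In particular, if $\E=0$ then $g$ is {\it rigid}, i.e. isolated modulo diffeomorphisms and scaling. If $g$ is rigid and $\sigma$ is proper, then $\sigma$ is rigid as well.

To compare spinors for different metrics we use \cite{BG}. The isometry $a=(g^{-1}g')^{1/2}$ from $(TM,g')$ to $(TM,g)$ identifies the spinor bundle of $g'$ with $S$. Clifford multiplication by $X$ becomes multiplication by $a(X)$, and the coefficients of the spinor connection are analytic functions of the $1$-jet of $g'$. For a curve with $g_0=g$ and $\dot g=h$ one has
\begin{equation}\label{var}
\dot\nabla_X\psi=\tfrac14\sum_{i\neq j}(\nabla_{e_i}h)(X,e_j)\,e_i\cdot e_j\cdot\psi .
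\end{equation}

\section{The twisted Dirac operator}\label{dirac}

Let $D$ be the Dirac operator on $S$ and $\D$ the twisted Dirac operator on $T^*M\otimes S$. Let $\mu(\alpha)=e_i\cdot\alpha(e_i)$ be the Clifford contraction. We begin with three standard identities. The second underlies Friedrich's eigenvalue estimate \cite{Fr}, and the third expresses the gauge invariance of the Rarita-Schwinger equation.

\begin{Lemma}\label{ident}
For any metric on $M$, any spinor $\psi$ and $\alpha=\tn\psi$ we have
\begin{enumerate}
\item $\mu(\alpha)=(D+\frac72)\psi$,
\item $\tn^*\alpha=(D+\frac72)(D-\frac52)\psi-\frac14(\scal-42)\psi$,
\item $((\D+\frac52)\alpha)(X)=\nabla_X\mu(\alpha)+\frac12X\cdot\mu(\alpha)+\frac12(\Ric(X)-6X)\cdot\psi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first identity is clear. The second follows from $\tn^*\tn=\nabla^*\nabla+D+\frac74$ and the Lichnerowicz formula. For the third, note that $\D$ maps $X\mapsto\nabla_X\psi$ to $X\mapsto\nabla_XD\psi+\frac12\Ric(X)\cdot\psi$, and $X\mapsto X\cdot\psi$ to $X\mapsto-X\cdot D\psi-2\nabla_X\psi$.
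\end{proof}

In the rest of this section $\sigma$ is nearly parallel. Then (1) and (2) give $K=\ker(D+\frac72)$, and (3) leads us to the finite-dimensional space
$$\N=\{\alpha\in\Gamma(T^*M\otimes S)\mid (\D+\tfrac52)\alpha=0,\ \mu(\alpha)=0\}.$$
Since $\mu(\D\alpha)=-D\mu(\alpha)-2(\nabla_i\alpha)(e_i)$, the elements of $\N$ are divergence free. As $\tn^*\alpha=-(\nabla_i\alpha)(e_i)+\frac12\mu(\alpha)$, it follows that
\begin{equation}\label{perp}
\N\perp\tn(\Gamma(S)).
\end{equation}
To compute $\N$ we use the formally self-adjoint operator on $2$-tensors
$$(CA)_{xz}=\sigma_{iyz}\nabla_iA_{xy}.$$

\begin{Lemma}\label{curl}
Let $A$ be a $2$-tensor, $h$ a TT-tensor and $\beta\in\Omega^2_{14}$. Then:
\begin{enumerate}
\item $\nabla_z(CA)_{xz}=\sigma_{xij}A_{ij}$.
\item $(\Delta_L-12)h=(C+5)(C-1)h$.
\item $\langle C\beta,\beta\rangle=-|\beta|^2$.
\item The derivative of $\tn_X\psi_0$ with respect to the metric in the direction $h$ is $\frac14(Ch-h)(X)\cdot\psi_0$. It vanishes if and only if $h\in D_3$.
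\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The left-hand side equals $\frac12\sigma_{iyz}(R_{zi}A)_{xy}$. The Weyl tensor does not contribute, and (\ref{curv}) leaves $\frac12(\sigma_{iyx}A_{iy}-\sigma_{xyz}A_{zy})$.

(2) By (\ref{alg}),
\begin{align*}
(C^2h)_{xw}&=\sigma_{jzw}\chi_{jiyz}\nabla_ih_{xy}+\sigma_{wjz}\sigma_{iyz}\nabla_j\nabla_ih_{xy}\\
&=-4(Ch)_{xw}+(\nabla^*\nabla h)_{xw}+(R_{yw}h)_{xy}-\tfrac12\chi_{wyji}(R_{ji}h)_{xy}.
\end{align*}
The third term is $7h_{xw}+(W_{yw}h)_{xy}$. In the fourth term the constant curvature part vanishes because $h$ is symmetric, and the Weyl part is $(W_{yw}h)_{xy}$. On the other hand
$$(\Delta_Lh)_{xw}=(\nabla^*\nabla h)_{xw}+14h_{xw}+2(W_{yw}h)_{xy}.$$
Hence $\Delta_Lh=(C^2+4C+7)h$.

(3) As $\beta$ is a derivation of $P$, we have $\nabla_i\beta=\bar\nabla_i\beta-\frac13P_{\beta(e_i)}$. The representation $\R^7\otimes\mathfrak g_2$ has irreducible summands of dimensions $7$, $27$ and $64$. So $\bar\nabla\beta$ does not contribute to $\langle C\beta,\beta\rangle$. By (\ref{alg}) the other term contributes $-\frac13\beta_{ij}\sigma_{jxy}\sigma_{iyz}=-\beta_{xz}$ to $(C\beta)_{xz}$.

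(4) The formula follows from (\ref{var}), (\ref{cliff}) and $\dot a=\frac12h$; compare \cite{Wang}. The $3$-forms $\sigma_t$ defined by $(g_t,\psi_0)$ have derivative $\dot\sigma=\frac12h_*\sigma\in\Omega^3_{27}$, so $*_t\sigma_t$ has derivative $-*\dot\sigma$ \cite[Proposition 3.1]{AS}. Thus $\dot B=0$ if and only if $d\dot\sigma=-4*\dot\sigma$.
\end{proof}

\begin{Proposition}\label{iso}
The formula $L(h)(X)=\frac14(Ch-h)(X)\cdot\psi_0$ defines a surjective map $L:\E\to\N$ with kernel $D_3$. In particular $L$ maps $\E'$ isomorphically onto $\N$.
\end{Proposition}
\begin{proof}
Write a section of $T^*M\otimes S$ as $\alpha(X)=b(X)\psi_0+A(X)\cdot\psi_0$. We use (\ref{cliff}), the Killing equation and $e_i\cdot Y\cdot e_i=5Y$. The condition $\mu(\alpha)=0$ becomes
\begin{equation}\label{N1}
\tr A=0,\qquad \sigma_{xij}A_{ij}=-b_x,
\end{equation}
and $(\D+\frac52)\alpha=0$ becomes
\begin{equation}\label{N2}
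\nabla_yA_{xy}=-b_x,\qquad (CA)_{xz}+5A_{xz}+\nabla_zb_x=0 .
\end{equation}

Let $h\in\E$ and $A=Ch-h$. Then $\tr A=0$, and Lemma~\ref{curl} gives $\nabla_yA_{xy}=0$ and $CA=-5A$. Taking the divergence of the last equation gives $\sigma_{xij}A_{ij}=0$. So $L(h)\in\N$. The kernel of $L$ is $D_3$ by Lemma~\ref{curl}(4).

Conversely let $\alpha\in\N$. Apply $\nabla_z$ to the second equation in (\ref{N2}). With Lemma~\ref{curl}(1) and the other equations we obtain $\nabla^*\nabla b+6b=0$, so $b=0$. Hence $A=h+\beta$ with $h$ symmetric and trace free and $\beta\in\Omega^2_{14}$. Moreover $CA=-5A$ and $\nabla_yA_{xy}=0$. By (\ref{N1}) we have $A(e_i)\cdot e_i\cdot\psi_0=0$, so the vanishing of the divergence of $\alpha$ means $\nabla_xA_{xy}=0$. Thus $h$ is a TT-tensor. For every TT-tensor $k$,
$$((\Delta_L-12)k,h)=((C+5)(C-1)k,A)=0 .$$
Since $\Delta_L$ preserves TT-tensors, $h$ lies in $\E$.

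Suppose in addition that $\alpha$ is orthogonal to the image of $L$. Then
$$0=(Ch-h,A)=-6(h,A)=-6\|h\|^2 .$$
So $A=\beta$ and $C\beta=-5\beta$, and Lemma~\ref{curl}(3) forces $\beta=0$. Therefore $L$ is surjective.
\end{proof}

\section{Einstein deformations and $\G_2$-deformations}\label{nonlin}

We fix a nearly parallel structure $\sigma$ with metric $g$ and write $\|\cdot\|_k$ for the H\"older norm of class $C^{k,1/2}$. Let $g'$ be a metric for which $\varepsilon=\|g'-g\|_2$ is small. Objects belonging to $g'$ carry a prime, and $c$ denotes constants independent of $g'$.

The operator $D':C^{2,1/2}\to C^{1,1/2}$ depends analytically on $g'$. Choose a small circle around $-\frac72$ which separates it from the rest of the spectrum of $D$. Integrating the resolvent of $D'$ over this circle gives a spectral projection $\Pi'$, again analytic in $g'$. It maps $K$ isomorphically onto the sum $V'$ of the eigenspaces of $D'$ with eigenvalue inside the circle. Since $\Pi'\psi-\psi=O(\varepsilon)$ in $C^{2,1/2}$ for $\psi\in K$, we have
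\begin{equation}\label{small}
\|\phi\|_2\leq c\|\phi\|_{L^2},\qquad \|\tn'\phi\|_1\leq c\,\varepsilon\|\phi\|_{L^2}\qquad(\phi\in V').
\end{equation}
Let $\pi$ be the orthogonal projection onto $\N$, for the $L^2$-product of $g$. Using Proposition~\ref{iso} we define
$$\Theta(g'):K\to\E',\qquad \Theta(g')\psi=(L|_{\E'})^{-1}\,\pi\big(\tn'\Pi'\psi\big).$$

\begin{Proposition}\label{est}
If $\varepsilon$ is small enough, then every $\psi\in K$ of unit length satisfies
$$\|\tn'\Pi'\psi\|_1\leq c\,\big(\|\Ric'-6g'\|_0+|\Theta(g')\psi|\big).$$
\end{Proposition}
\begin{proof}
Put $\psi'=\Pi'\psi$, $\alpha=\tn'\psi'$ and $e=\|\Ric'-6g'\|_0$. The spinor $\mu'(\alpha)=(D'+\frac72)\psi'$ lies in $V'$. On $V'$ the operator $D'-\frac52$ is close to $-6$, so $\mu'(\alpha)=(D'-\frac52)\phi$ for some $\phi\in V'$ of comparable norm. In the $L^2$-product of $g'$, Lemma~\ref{ident}(2) gives
$$\|\mu'(\alpha)\|^2_{L^2}=(\alpha,\tn'\phi)+\tfrac14\big((\scal'-42)\psi',\phi\big).$$
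With (\ref{small}) we conclude that $\|\mu'(\alpha)\|_2\leq c(\varepsilon\|\alpha\|_1+e)$. By Lemma~\ref{ident}(3) the same bound holds for $\|(\D'+\frac52)\alpha\|_0$. As operators $C^{1,1/2}\to C^{0,1/2}$, both $\D'-\D$ and $\mu'-\mu$ have norm $O(\varepsilon)$. Hence
$$\|(\D+\tfrac52)\alpha\|_0+\|\mu(\alpha)\|_0\leq c(\varepsilon\|\alpha\|_1+e).$$
Now $\D+\frac52$ is elliptic, and the common kernel of $\D+\frac52$, $\mu$ and $\pi$ is zero. The Schauder estimate and the usual compactness argument give
$$\|\alpha\|_1\leq c\big(\|(\D+\tfrac52)\alpha\|_0+\|\mu(\alpha)\|_0+|\pi\alpha|\big)\leq c\big(\varepsilon\|\alpha\|_1+e+|\pi\alpha|\big).$$
For small $\varepsilon$ the first term on the right is absorbed.
\end{proof}

The spinor $\Pi'\psi_0$ has no zeros. Let $\sigma(g')$ be the $\G_2$-structure defined by $g'$ and $\Pi'\psi_0/|\Pi'\psi_0|$. We arrive at our main result.

\begin{Theorem}\label{main}
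Let $(M,\sigma,g)$ be a compact nearly parallel $\G_2$-manifold with $\tau_0=4$. On a $C^{2,1/2}$-neighbourhood of $g$ there are real analytic maps $g'\mapsto\sigma(g')$ and $g'\mapsto\Theta(g')\in\Hom(K,\E')$, with $\sigma(g)=\sigma$ and $\Theta(g)=0$, which have the following properties.
\begin{enumerate}
\item The $\G_2$-structure $\sigma'=\sigma(g')$ induces $g'$, and
$$\|\nabla'\sigma'-*'\sigma'\|_1\leq c\,\big(\|\Ric'-6g'\|_0+|\Theta(g')\psi_0|\big).$$
\item If $\Ric'=6g'$, then the space of Killing spinors of $g'$ for the given spin structure is isomorphic to $\ker\Theta(g')$. Moreover $\sigma(g')$ is nearly parallel if and only if $\Theta(g')\psi_0=0$.
\item The derivative of $g'\mapsto\Theta(g')\psi_0$ at $g$, restricted to $\E=D_3\oplus\E'$, is the projection onto $\E'$.
\end{enumerate}
In particular, if $\E'=0$, then every Einstein metric near $g$ is induced by a nearly parallel $\G_2$-structure near $\sigma$ and has as many Killing spinors as $g$.
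\end{Theorem}
\begin{proof}
Statement (1) follows from Proposition~\ref{est} and (\ref{tors}).

Let $\Ric'=6g'$. A Killing spinor of $g'$ lies in $\ker(D'+\frac72)\subset V'$, so it equals $\Pi'\psi$ for some $\psi\in K$. Then $\Theta(g')\psi=0$ by definition. The converse is Proposition~\ref{est}. If $\sigma(g')$ is nearly parallel, then $\Pi'\psi_0$ and its normalization both lie in $V'$. Evaluation at a point is injective on $K$, hence on $V'$ for small $\varepsilon$. So the two spinors differ by a constant factor, and $\Pi'\psi_0$ is Killing. This proves (2).

By Lemma~\ref{curl}(4), the derivative of $\tn'\Pi'\psi_0$ in the direction $h\in\E$ is $L(h)+\tn\dot\psi$ for some spinor $\dot\psi$. The projection $\pi$ kills the second term by (\ref{perp}), and (3) follows. The last assertion follows from (2), after rescaling the Einstein metric by a factor close to $1$.
\end{proof}

By (3), the equation $\Theta(g')\psi_0=0$ defines an analytic submanifold of $Z$ with tangent space $D_3$. For a proper structure, its intersection with the set of Einstein metrics consists exactly of those which still carry a Killing spinor. The estimate in (1) also compares the obstructions of finite order.

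\begin{Corollary}\label{jets}
\begin{enumerate}
\item We have $\E'=0$ if and only if, for every $k\geq1$, each curve of metrics through $g$ which is Einstein to order $k$ is induced near $t=0$ by a curve through $\sigma$ which is nearly parallel to order $k$.
\item For arbitrary $\E'$, an element of $D_3$ is unobstructed to second order as an Einstein deformation if and only if it is so as a $\G_2$-deformation.
\end{enumerate}
\end{Corollary}
\begin{proof}
If $\E'=0$, take the curve $\sigma(g_t)$, which is smooth by elliptic regularity. Conversely let $h\in\E$, and suppose that $g+th$ is induced by a curve which is nearly parallel to first order. Then $L(h)+\tn\dot\psi=0$ for some $\dot\psi$, so $h\in D_3$ by (\ref{perp}). This proves (1).

By Lemma~\ref{ident}(3), a curve which is nearly parallel to second order is Einstein to second order. Let $g_t$ be Einstein to second order with $\dot g=h\in D_3$. Then $\Theta(g_t)\psi_0=t^2h'+O(t^3)$ with $h'\in\E'$. The curve $\hat g_t=g_t-t^2h'$ is still Einstein to second order, and $\Theta(\hat g_t)\psi_0=O(t^3)$. So $\sigma(\hat g_t)$ is nearly parallel to second order. Its derivative is $\frac12h_*\sigma$. Indeed, the derivative $\dot\psi$ of $\Pi'\psi_0$ satisfies $\tn\dot\psi=-L(h)=0$, and it is orthogonal to $K$ because $\Pi'$ is a projection.
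\end{proof}

\begin{Remark}
The map $\Theta$ need not vanish on Einstein metrics. A toric $3$-Sasakian metric with $b_2\geq2$ has three Killing spinors and is a limit of Einstein metrics with only two \cite{vC}. So the assumption $\E'=0$ cannot be removed from the last assertion of Theorem~\ref{main}.
\end{Remark}

Now let $M$ be a compact $3$-Sasakian $7$-manifold, and let $\Delta_b$ be its Laplacian restricted to $\Sp(1)$-invariant functions. Multiplying the metric along the $\Sp(1)$-orbits by $\frac15$ gives, up to scale, the metric of the squashed structure. By \cite[Theorem 1.1]{NS2} this structure satisfies
\begin{equation}\label{NS}
\E=D_3\cong\ker(\Delta_b-24).
\end{equation}
By the same theorem, the $\G_2$-deformation corresponding to $f$ is unobstructed to second order exactly if $f^2$ is $L^2$-orthogonal to $\ker(\Delta_b-24)$. Thus we obtain

\begin{Theorem}\label{squash}
Let $M$ be any compact $3$-Sasakian $7$-manifold. Every Einstein metric near the squashed metric is induced by a proper nearly parallel $\G_2$-structure near the squashed one, and the two deformation problems agree to every order. In particular, $f\in\ker(\Delta_b-24)$ is unobstructed to second order as an Einstein deformation if and only if $f^2\perp\ker(\Delta_b-24)$.
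\end{Theorem}

\section{Toric $3$-Sasakian manifolds}\label{toric}

We recall the construction of \cite{BGMR}. Let $v=(v_1,\dots,v_n)$, $n\geq2$, be primitive and pairwise linearly independent vectors in $\Z^2$. We call such a tuple {\it admissible}. It defines a homomorphism $T^n\to T^2$, whose kernel $H$ acts on $\HH^n$ from the left. The moment map of $H$ vanishes at $q$ if and only if there is a linear map $\Phi:\R^2\to\mathrm{Im}\,\HH$ with $\bar q_jiq_j=\Phi(v_j)$ for all $j$. At a point $q\neq0$ of this set at most one $q_j$ vanishes, so $H$ acts freely. The quotient is the cone over a compact $3$-Sasakian manifold $M(v)$ with $b_2=n-2$, and its radial function satisfies $r^2=\sum|\Phi(v_j)|$. The group $T^2\times\Sp(1)$ acts isometrically, and the $T^2$-orbits are the fibres of $\Phi$. In what follows, {\it invariant} refers to this group.

Let $M^\circ\subset M(v)$ be the set where $\Phi$ is injective. Its complement is a compact analytic set of codimension $2$ and so has capacity zero. Hence there are invariant cut-off functions with values in $[0,1]$ and compact support in $M^\circ$ which tend to $1$ in $H^1$.

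Pulling back the scalar product by $\Phi$ and normalizing identifies the orbit space of $M^\circ$ with the space $\Hyp$ of scalar products $G$ of determinant $1$ on $\R^2$. With the metric $\frac12\tr(G^{-1}dG)^2$ this is the hyperbolic plane; let $dA$ be its area element. The length $|u|$ of a vector $u\in\R^2\setminus\{0\}$ and the angle between two vectors are functions on $\Hyp$. The function $2\log|u|$ is a Busemann function, and for the non-negative Laplacian we have
\begin{equation}\label{bus}
\Delta\log|u|=-\tfrac12,\qquad\langle d\log|u|,d\log|u'|\rangle=\tfrac14\cos2\angle(u,u').
\end{equation}
Put
$$F=\sum_j|v_j|,\qquad U=\frac1F\sum_j\frac{v_j\otimes v_j}{|v_j|},\qquad
\varrho=\det U=\frac1{F^2}\sum_{j<k}\frac{\det(v_j,v_k)^2}{|v_j||v_k|}.$$
We regard $U$ as a $G$-symmetric endomorphism of trace $1$. From (\ref{bus}) we get $\Delta F=-\frac34F$ and
\begin{equation}\label{logF}
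|d\log F|^2=\tfrac14-\varrho,\qquad\Delta\log F=-\tfrac12-\varrho .
\end{equation}
The function $F$ is the multipole potential of Calderbank and Pedersen \cite{CP}, and the next lemma is a form of their description of the metric on $M(v)/\Sp(1)$. We derive it directly, in order to fix the normalizations.

\begin{Lemma}\label{reduce}
The volume of $M^\circ$ pushes forward to a constant multiple of $\varrho F^{-2}dA$. An invariant function satisfies $|df|^2_M=4\varrho^{-1}|df|^2_\Hyp$. For $X\in\R^2=\mathrm{Lie}\,T^2$, the part of the Killing field $X$ orthogonal to the $\Sp(1)$-orbits has squared length $\varrho F^{-2}|U^{-1}X|^2$.
\end{Lemma}
\begin{proof}
The map $q\mapsto z=\bar qiq$ is a Riemannian submersion for the metric $|dz|^2/(4|z|)$, with fibres of length $2\pi|z|^{1/2}$. So on the cone over $M^\circ$ the map $\Phi$ is a Riemannian submersion for the metric $\sum|d\Phi(v_j)|^2/(4|\Phi(v_j)|)$. The inverse of the fibre metric is $\hat U=\sum v_j\otimes v_j/|\Phi(v_j)|$. The volume therefore pushes forward to a multiple of $\det\hat U$ times Lebesgue measure.

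Write $\Phi=\tau\Phi_0$, where $\Phi_0$ is isometric for $G\in\Hyp$. Then $\hat U=\tau^{-1}FU$ and $r^2=\tau F$. By $\mathrm{SL}(2,\R)$-invariance, Lebesgue measure pushes forward to a multiple of $\tau^5d\tau\,dA$. We obtain $F^2\varrho\,\tau^3d\tau\,dA=2\varrho F^{-2}r^7dr\,dA$, which is the first claim.

Now take $\tau=1$, so that $r^2=F$, and use a $G$-orthonormal basis. Write $df=\tr(J\,dG)$ with $J$ symmetric and trace free. Then $|df|^2_\Hyp=2|J|^2$, while on the cone $|df|^2=16\,\tr(\hat U^{-1}J^2)=8|J|^2/(F\varrho)$. Multiplying by $r^2$ gives the second claim.

The three generators of $\Sp(1)$ are orthogonal of length $r$, and their scalar products with $X$ are the components of $\Phi(X)$, up to sign. So on the cone the squared length in question is $F^{-1}\langle(U^{-1}-1)X,X\rangle$. By Cayley-Hamilton $U^{-1}-1=\varrho U^{-2}$. It remains to divide by $r^2$.
\end{proof}

Let $f$ be invariant with compact support in $M^\circ$ and put $u=f/F$. By Lemma~\ref{reduce} and (\ref{logF}), up to a common positive factor,
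\begin{equation}\label{Q0}
\int_M(|df|^2+8f^2)=4Q_0(u),\qquad\int_Mf^2=\int_\Hyp\varrho u^2\,dA,
\end{equation}
where $Q_0(u)=\int_\Hyp(|du|^2-\frac14u^2)\,dA$.

We shall repeatedly use Barta's inequality: if $u_0>0$ and $\Delta u_0\geq Vu_0$, then $\int|du|^2\geq\int Vu^2$ for all Lipschitz functions $u$ of compact support. It follows by expanding $\int u_0^2|d(u/u_0)|^2\geq0$, and holds in the same way for weighted Laplacians.

\begin{Proposition}\label{charged}
Let $f$ be a complex eigenfunction of $\Delta_b$ on $M(v)$ with eigenvalue $\lambda<27$ and with $T^2$-weight $\nu\neq0$. Then $\sum_j|\nu(v_j)|=2$. In particular, for $n\geq4$ all elements of $\ker(\Delta_b-24)$ are invariant.
\end{Proposition}
\begin{proof}
The element $-1\in\Sp(1)$ acts like $(-1,\dots,-1)\in T^n$, so $\sum|\nu(v_j)|$ is even. Assume that it is at least $4$, and put $\omega=\langle U\nu,\nu\rangle/|\nu|^2$. By Cauchy-Schwarz,
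$$16\leq\Big(\sum|\nu(v_j)|\Big)^2\leq F\sum\frac{\nu(v_j)^2}{|v_j|}=F^2|\nu|^2\omega .$$
Hence $F^2|U\nu|^2\geq F^2|\nu|^2\omega^2\geq16\omega$. The phase of $f$ is constant on $\Sp(1)$-orbits and has derivative $\nu(X)$ along $X\in\R^2$. So Lemma~\ref{reduce} gives, almost everywhere,
$$|df|^2\geq|d|f||^2+\varrho^{-1}F^2|U\nu|^2|f|^2\geq|d|f||^2+16\,\omega\varrho^{-1}|f|^2 .$$

Let $v_0$ span $\ker\nu$. By (\ref{bus}) we have $\langle d\log|v_0|,d\log F\rangle=\frac14-\frac12\omega$. With (\ref{logF}) it follows that $u_0=|v_0|^{3/2}F^{-5/2}$ satisfies
$$\Delta u_0=\big(\tfrac14+\tfrac{35}4\varrho-\tfrac{15}4\omega\big)u_0 .$$
Barta's inequality gives $Q_0(u)+4\int\omega u^2\geq\frac{35}4\int\varrho u^2$. By (\ref{Q0}) this means
$$\int_M\big(|d\phi|^2+16\,\omega\varrho^{-1}\phi^2\big)\geq27\int_M\phi^2$$
for invariant $\phi$ with compact support in $M^\circ$. Applying this to cut-offs of $|f|$ yields $\lambda\geq27$, a contradiction. Finally, at most one of the numbers $\nu(v_j)$ vanishes, so $\sum|\nu(v_j)|\geq n-1$.
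\end{proof}

\section{Examples}

By (\ref{NS}), the squashed structure on $M(v)$ has no infinitesimal Einstein deformations exactly if $24$ is not an eigenvalue of $\Delta_b$. We first settle this for $n=3$ and then consider larger $n$.

\subsection{The Eschenburg spaces}

Let $p_1\leq p_2\leq p_3$ be pairwise coprime positive integers, and let $v_j$ be the images of the standard basis in $\Z^3/\Z p\cong\Z^2$. Then $M(v)$ is the $3$-Sasakian Eschenburg space $\mathcal S(p)$ of \cite{BGM}. We assume $p\neq(1,1,1)$ and put $m_j=1/p_j$ and $m=m_1+m_2+m_3$.

Since $\sum p_jv_j=0$, the functions $\ell_j=p_j|v_j|$ are the side lengths of a triangle. Put $x_1=\frac12(\ell_2+\ell_3-\ell_1)$ and cyclically. Then $F=\sum(m-m_j)x_j$, and the functions $y_j=(m-m_j)x_j/F$ map $\Hyp$ diffeomorphically onto the open simplex $\{y_j>0,\ \sum y_j=1\}$. Let $dy$ be its Lebesgue probability measure. We extend functions of $\ell$, $x$ or $y$ homogeneously of degree $0$ and write $\partial_j=\partial/\partial y_j$. With $\kappa=\det(p_1v_1,p_2v_2)^2/(\ell_1\ell_2\ell_3)$, formula (\ref{bus}) and Euler's relation give
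$$|df|^2_\Hyp=-\kappa\sum_{\rm cyc}\ell_1f_{\ell_2}f_{\ell_3}=\kappa\sum_jx_jf_{x_j}^2=\frac\kappa F\sum_j(m-m_j)y_j(\partial_jf)^2 .$$
Moreover $\varrho=\kappa F^{-1}\sum m_jy_j$. The $\ell_j^2$ are linear coordinates on the space of quadratic forms, so $dA$ is a constant multiple of $\kappa^{-1}F^3dy$. By Lemma~\ref{reduce}, on invariant functions $\int_M(|df|^2-24f^2)$ is a positive multiple of
$$Q(f)=\int\sum_j\big((m-m_j)y_j(\partial_jf)^2-6m_jy_jf^2\big)\,dy .$$

\begin{Lemma}\label{neg}
The form $Q$ is negative definite on the span of $1$ and $f=2y_1-y_2-y_3$.
\end{Lemma}
\begin{proof}
Put $\delta=3m_1-m$, so that $0<\delta<2m$. The formula
$$\int y_1^iy_2^jy_3^k\,dy=\frac{2\,i!\,j!\,k!}{(i+j+k+2)!}$$
gives $Q(1)=-2m$, $Q(1,f)=-\frac12\delta$ and $Q(f)=-\frac25\delta$. The determinant $\frac45m\delta-\frac14\delta^2$ is positive.
\end{proof}

For the opposite bound we separate variables in Jacobi's elliptic coordinates. Put $d_1=m_1-m_2$ and $d_2=m_2-m_3$. These numbers are non-negative and not both zero. For $s,t\in(0,1)$ let $\xi=m_2+d_1s$ and $\eta=m_2-d_2t$. The formulas
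$$y_1=\frac{(1-s)(d_1+d_2t)}{d_1+d_2},\qquad y_2=st,\qquad y_3=\frac{(1-t)(d_2+d_1s)}{d_1+d_2}$$
define a diffeomorphism from the open square to the open simplex, with Jacobian proportional to $\xi-\eta$. We have
$$\sum_j\frac{y_j}{z-m_j}=\frac{(z-\xi)(z-\eta)}{\prod_j(z-m_j)},\qquad \sum_jm_jy_j=m-\xi-\eta .$$
Put $N(z)=(m-z)\prod_j(z-m_j)$ and $q(z)=z(m-z)$. If $d_1d_2\neq0$, implicit differentiation of the roots $\xi,\eta$ gives
$$\sum_j(m-m_j)y_j(\partial_jf)^2=\frac{-N(\xi)f_\xi^2+N(\eta)f_\eta^2}{\xi-\eta}.$$
Here $N(\xi)=-d_1^2a(s)$ and $N(\eta)=d_2^2b(t)$, where
$$a(s)=s(1-s)(\xi-m_3)(m-\xi),\qquad b(t)=t(1-t)(m_1-\eta)(m-\eta).$$
Thus, up to a positive factor,
\begin{equation}\label{sep}
Q(f)=\int_0^1\!\!\int_0^1\big(af_s^2+bf_t^2-6(q(\xi)-q(\eta))f^2\big)\,ds\,dt .
\end{equation}
By continuity of the coefficients this also holds if $d_1=0$ or $d_2=0$. We are led to the forms
$$\A(X)=\int_0^1(aX'^2-6q(\xi)X^2)\,ds,\qquad\B(Y)=\int_0^1(bY'^2+6q(\eta)Y^2)\,dt .$$
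We define them on $C_c^\infty(0,1)$ and take their closures in $L^2(0,1)$.

\begin{Lemma}\label{sturm}
There are $t_0\in(0,1)$ and $\rho\in\R$ such that the following holds for non-zero $X$ and $Y$ in the respective domains.
\begin{enumerate}
\item $\A(X)\geq\rho\|X\|^2$, with strict inequality if $d_1>0$.
\item If $Y(t_0)=0$, then $\B(Y)\geq-\rho\|Y\|^2$, with strict inequality if $d_2>0$.
\item $\B(Y)\geq6q(m_3)\|Y\|^2$.
\item $\A(X)>-6q(m_3)\|X\|^2$ on a subspace of codimension $2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $t_0$ be a maximum point of $b$. The factor $(m_1-\eta)(m-\eta)$ is non-decreasing in $t$, so $t_0\geq\frac12$. The point $z_0=m_2-d_2t_0$ is a zero of $N'$; for $d_2=0$ it is a double root of $N$. Since $N'=-4z^3+6mz^2+\dots$, we have
$$R(z):=\frac{N'(z)}{z-z_0}-6q(z)=2(z-z_0)^2+\mathrm{const}.$$
The functions $X_0=\xi-z_0>0$ and $Y_0=t-t_0$ satisfy
$$-(aX_0')'-6q(\xi)X_0=R(\xi)X_0,\qquad-(bY_0')'+6q(\eta)Y_0=-R(\eta)Y_0 .$$
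This follows from $N'(\xi)=-d_1a'$ and $N'(\eta)=-d_2b'$. For $d_2=0$ the second equation follows instead from $N''(m_2)=-2d_1(m-m_2)$. We apply Barta's inequality, in the second case on each side of $t_0$, and obtain
$$\A(X)\geq\int R(\xi)X^2,\qquad \B(Y)\geq-\int R(\eta)Y^2\quad\mbox{if }Y(t_0)=0 .$$
Because $t_0\geq\frac12$, we have
$$|\eta-z_0|=d_2|t-t_0|\leq d_2t_0\leq d_2t_0+d_1s=\xi-z_0 .$$
The first inequality is strict if $d_2>0$, and the second if $d_1>0$. This proves (1) and (2) with $\rho=R(m_2)$. Statement (3) holds since $q$ increases on $[m_3,m_2]$.

For (4) put $w=q(\xi)-q(m_3)=(\xi-m_3)(m-m_3-\xi)$. This is a positive concave function of $s$, and $a\geq(1+m_3/m)\,s(1-s)w$. So it suffices to show that
\begin{equation}\label{leg}
\int_0^1s(1-s)wX'^2\geq6\int_0^1wX^2\qquad\mbox{if}\quad\int_0^{1/2}wX=\int_{1/2}^1wX=0 .
\end{equation}
By density we may assume that $X$ has compact support. Then $I(s)=\int_0^swX$ vanishes near $0$ and $1$ and at $\frac12$. On each half of the interval $\theta=s(1-s)|1-2s|$ solves $-\theta''=6\theta/(s(1-s))$. So $I_0=w^{1/2}\theta$ satisfies
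$$-\Big(\frac{I_0'}w\Big)'=w^{-1/2}\Big(-\theta''+\Big(\frac{3w'^2}{4w^2}-\frac{w''}{2w}\Big)\theta\Big)\geq\frac{6I_0}{s(1-s)w}.$$
Barta's inequality on the two halves gives
$$\int wX^2=\int\frac{I'^2}{w}\geq6\int\frac{I^2}{s(1-s)w}.$$
Since $\int wX^2=-\int IX'$, the Cauchy-Schwarz inequality now yields (\ref{leg}).
\end{proof}

\begin{Lemma}\label{two}
There is no $3$-dimensional space of smooth invariant functions on which $Q\leq0$.
\end{Lemma}
\begin{proof}
By the cut-offs of Section~\ref{toric}, smooth invariant functions lie in the form domain of $\A\otimes1+1\otimes\B$, and by (\ref{sep}) this form is $Q$. Let $E$ be the spectral subspace of $\B+\rho$ for $(-\infty,0]$ if $d_2>0$, and for $(-\infty,0)$ if $d_2=0$. By Lemma~\ref{sturm}(2) we have $\dim E\leq1$. Write $f=X\otimes Y+f^\perp$, where $Y$ spans $E$ and $f^\perp$ is orthogonal to $L^2\otimes E$. The two summands are $Q$-orthogonal.

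On $f^\perp$ both $(\A-\rho)\otimes1$ and $1\otimes(\B+\rho)$ are non-negative. The first is positive definite if $d_1>0$, and the second if $d_2>0$. So $Q(f^\perp)>0$ unless $f^\perp=0$. A $3$-dimensional space contains an $f\neq0$ for which $X$ lies in the subspace of Lemma~\ref{sturm}(4). By (3) and (4), $Q(X\otimes Y)>0$ unless $X\otimes Y=0$. Hence $Q(f)>0$.
\end{proof}

\begin{Theorem}\label{esch}
Let $p\neq(1,1,1)$. Then the basic Laplacian of $\mathcal S(p)$ has an eigenvalue in $(0,24)$, and $24$ is not an eigenvalue. The squashed metric on $\mathcal S(p)$ has no infinitesimal Einstein deformations. In particular, this metric and its proper nearly parallel $\G_2$-structure are rigid.
\end{Theorem}
\begin{proof}
By Lemma~\ref{neg}, at least two eigenvalues on invariant functions are less than $24$, one of them being $0$. By Lemma~\ref{two}, at most two are less than or equal to $24$. So $\ker(\Delta_b-24)$ contains no non-zero invariant function.

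Let $\nu\neq0$ be a weight of this eigenspace. By Proposition~\ref{charged}, one of the numbers $\nu(v_j)$ is zero and the other two are $\pm1$. As $\sum p_j\nu(v_j)=0$, two of the $p_j$ are equal. By coprimality $p_1=p_2=1<p_3$, and the only possible weights are $(\nu(v_j))_j=\pm(1,-1,0)$. But then the group $\SU(2)$ acting on $(q_1,q_2)$ acts on the eigenspace, and its weights there can only be $\pm2$. This is impossible, since a representation with weight $2$ also has weight $0$. So the eigenspace is zero, and we conclude by (\ref{NS}).
\end{proof}

For the remaining space $\mathcal S(1,1,1)=N(1,1)$ one has $\dim\E=8$ by \cite{AS}. There Theorem~\ref{squash} carries the second order obstruction of \cite{NS1,DS} over to Einstein deformations.

\subsection{Higher second Betti numbers}

Here we let the vectors $v_j$ be real and use the analytic dependence of the spectrum on their lengths.

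\begin{Theorem}\label{dense}
Fix $n\geq4$. Among the admissible $n$-tuples $v$ with entries in $[-T,T]$, the proportion for which the squashed metric on $M(v)$ has no infinitesimal Einstein deformations tends to $1$ as $T\to\infty$. For these tuples the metric and its nearly parallel $\G_2$-structure are rigid.
\end{Theorem}
\begin{proof}
Let $\mathcal V\subset(\R^2)^n$ be the open set of pairwise independent tuples. The function $\varrho=\varrho_v$ is defined for all $v\in\mathcal V$ and does not change when $v$ is rescaled. Let $\mathcal W$ be the completion of $C_c^\infty(\Hyp)$ with respect to $Q_0$. By (\ref{Q0}), for admissible $v$ it is identified with the invariant part of $H^1(M(v))$. Define a symmetric operator $S_v$ on $\mathcal W$ by $Q_0(S_vu,u)=\int\varrho_vu^2dA$; we shall see below that it is compact. By (\ref{Q0}) and Proposition~\ref{charged}, $24$ is an eigenvalue of $\Delta_b$ on $M(v)$ if and only if $v$ lies in
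$$\Sigma=\{v\in\mathcal V\mid \tfrac18\mbox{ is an eigenvalue of }S_v\}.$$

Consider first the pair formed by the standard basis. It gives $S^7$, where $\Delta_b$ has the eigenvalues $4k(k+3)$. So the corresponding operator is compact and does not have the eigenvalue $\frac18$. The same holds for any independent pair $(v_j,v_k)$, since its density $\varrho_{jk}$ differs from the standard one by an isometry of $\Hyp$. In general
$$\varrho_v=\sum_{j<k}\frac{(|v_j|+|v_k|)^2}{F^2}\,\varrho_{jk}\leq\sum_{j<k}\varrho_{jk},$$
so $S_v$ is compact.

By compactness, the part of the form $\int\varrho_{jk}u^2dA$ coming from the outside of a large ball has small norm, locally uniformly in $v$. On a fixed ball $\varrho_v$ depends continuously on $v$ in the supremum norm. Hence $S_v$ is norm continuous in $v$, and $\Sigma$ is closed in $\mathcal V$.

Next fix $v\in\mathcal V$ and put $v(\tau)=(v_1,v_2,\tau v_3,\dots,\tau v_n)$ for $\tau>0$. Then
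$$\varrho_{v(\tau)}=\sum_{j<k}\frac{\tau^{e_{jk}}(|v_j|+|v_k|)^2}{\big(|v_1|+|v_2|+\tau\sum_{i\geq3}|v_i|\big)^2}\,\varrho_{jk},$$
where $e_{jk}$ is the number of indices among $j,k$ which exceed $2$. Each $v_i$ is a linear combination of $v_1$ and $v_2$, so $|v_i|/(|v_1|+|v_2|)$ is bounded on $\Hyp$. Therefore $S_{v(\tau)}$ extends to a holomorphic family of compact operators on a complex neighbourhood of $[0,\infty)$. At $\tau=0$ the density is $\varrho_{12}$, so $\frac18$ is not an eigenvalue there. By the analytic Fredholm theorem, $v(\tau)\in\Sigma$ only for a discrete set of $\tau$. By Fubini's theorem $\Sigma$ has measure zero.

The union of $\Sigma$ with the complement of $\mathcal V$ is thus a closed null set which is invariant under dilations. It therefore contains $o(T^{2n})$ integer points of $[-T,T]^{2n}$. On the other hand, the number of admissible tuples in this cube is asymptotic to $(6/\pi^2)^n(2T)^{2n}$. The theorem now follows from (\ref{NS}).
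\end{proof}

\begin{Remark}
The universal cover of $M(v)$ is obtained by replacing $\Z^2$ with the lattice spanned by the $v_j$. Since $\Sigma$ is invariant under $\mathrm{GL}(2,\R)$, the conclusion of Theorem~\ref{dense} also holds for these simply connected manifolds.
\end{Remark}

\end{document}
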